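\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{note}{Note}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sesh}{\operatorname{Sesh}}
\newcommand{\simq}{\sim_{\QQ}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
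\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Pluricanonical sheaves at singular points]{Pluricanonical sheaves at singular points of varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Y,\Delta)$ be a klt pair with $K_Y+\Delta$ ample, and let $y$ be an isolated point in a fiber of a morphism from $Y$ to an abelian variety. We bound from below the Seshadri constant of $K_Y+\Delta$ along the scheme-theoretic fiber at $y$. The bound involves only the dimension and the degrees of those subvarieties through $y$ that are birational to abelian varieties. We deduce effective generation of the reflexive pluricanonical sheaves with bounds that do not involve the Cartier index at $y$. This answers a question of J.~A.~Chen for threefolds, for simple Albanese varieties, and at all isolated non-Gorenstein points.
\end{abstract}

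\maketitle

\section{Introduction}

\subsection{Results}

Effective results for pluricanonical systems on singular varieties usually depend on the Cartier index of the canonical divisor. This paper is about removing that dependence for varieties of maximal Albanese dimension. All varieties are defined over $\mathbf{C}$.

Let $Y$ be a normal projective variety of general type with canonical singularities, and suppose that $g\colon Y\to A$ is a morphism to an abelian variety, generically finite onto its image. Write $\omega_Y^{[m]}=\sO_Y(mK_Y)$, and let $\mathrm{Exc}(g)$ be the set of points that are not isolated in their fiber. The following facts are known.
\begin{enumerate}
\item The tricanonical map of $Y$ is birational \cite{JLT}.
\item The sheaves $g_*\omega_Y^{[m]}$ are globally generated after pullback by a suitable isogeny \cite[Theorem~B]{LPS}.
\item If $K_Y$ has Cartier index $N\geq 2$, then $\omega_Y^{[2N]}$ is globally generated, and $\omega_Y^{[3N]}$ is very ample, away from the positive-dimensional fibers of $g$ \cite[Corollary~E]{LPS}. This builds on work of Pareschi and Popa \cite{PP} in the smooth case.
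\end{enumerate}
In the last section of \cite{LPS}, Lombardi, Popa and Schnell record a question of Jungkai Chen: is there a version of (3) for the sheaves $\omega_Y^{[m]}$ that does not depend on $N$? The proof of (3) multiplies sections of two continuously globally generated sheaves, and one of the two has to be a line bundle. It therefore says nothing when $m$ is small compared to the index, and the index is unbounded already in dimension three (Example~\ref{ex:index}).

Say that a variety is \emph{of abelian type} if it is birational to an abelian variety of positive dimension. For $y\in Y$, let $r(y)$ be the maximum of $2$ and of the Cartier indices of $K_Y$ at the \emph{generic} points of the subvarieties of abelian type through $y$.

\begin{itheorem}\label{thm:A}
With $Y$ and $g$ as above, let $n=\dim Y$, let $y\notin\mathrm{Exc}(g)$, and let $k\geq 0$. Then the restriction map
\[
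H^0\bigl(Y,\omega_Y^{[m]}\otimes\alpha\bigr)\longrightarrow \omega_Y^{[m]}\otimes\alpha\otimes\sO_Y/\fm_y^{k+1}
\]
is surjective for every $\alpha\in\Pic^0(Y)$ and every $m\geq 4^{n-1}(n+k)\,r(y)+2$.
\end{itheorem}

In many situations $r(y)=2$, however complicated the singularity at $y$ may be.

\begin{icorollary}\label{cor:B}
For every $m\geq 2n\cdot 4^{n-1}+2$, the sheaf $\omega_Y^{[m]}$ is globally generated at each isolated non-Gorenstein point outside $\mathrm{Exc}(g)$. It is globally generated on all of $Y\setminus\mathrm{Exc}(g)$ if $A$ has no nonzero abelian subvariety of dimension $\leq n-3$. In particular, this holds if $n\leq 3$ or if $A$ is simple.
\end{icorollary}

\begin{note}
This falls short of a complete answer to Chen's question. When $n\geq4$ and a subvariety of abelian type lies inside the non-Gorenstein locus, the bound still involves the index at its generic point; see \S\ref{sub:examples}. Moreover, our constants grow with $n$, whereas those in (3) do not.
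\end{note}

Theorem~\ref{thm:A} comes from a statement about local positivity that holds for arbitrary klt pairs. Let $P$ be an ample $\QQ$-divisor and let $\fq$ be an $\fm_y$-primary ideal. Denote by $e(\fq;V)$ the Samuel multiplicity of $\fq$ on a subvariety $V\ni y$. The Seshadri constant of $P$ along $\fq$ is
\[
\sesh(P;\fq)=\inf_{W\ni y}\frac{P\cdot W}{e(\fq;W)},
\]
where $W$ runs over the irreducible curves through $y$. It is at most the usual Seshadri constant $\sesh(P;\fm_y)$.

\begin{itheorem}\label{thm:C}
Let $(Y,\Delta)$ be a projective klt pair of dimension $n$, with $\Delta$ a $\QQ$-divisor and $P=K_Y+\Delta$ ample. Let $g\colon Y\to A$ be a morphism to an abelian variety, let $y$ be an isolated point of its fiber, and let $\fq$ be the $\fm_y$-primary ideal that defines the scheme-theoretic fiber near $y$. Put
\[
\delta(y)=\inf\bigl\{(P^{\dim V}\cdot V)^{1/\dim V}\bigm| V\ni y \text{ of abelian type}\bigr\}\in(0,\infty].
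\]
\begin{enumerate}
\item We have $4^{1-n}\min\{\tfrac12,\delta(y)\}\leq\sesh(P;\fq)\leq\delta(y)$.
\item If $\Delta=0$, then $\sesh(K_Y;\fq)\geq 4^{1-n}/r(y)$.
\end{enumerate}
\end{itheorem}

Thus the only possible cause of a very small Seshadri constant is a subvariety of abelian type and small degree. The singularity at $y$, the coefficients of $\Delta$ and the ramification of $g$ play no role. One consequence is a linear bound for singularities in terms of the volume.

\begin{icorollary}\label{cor:D}
In the setting of Theorem~\ref{thm:C}, suppose either that $y$ lies on no subvariety of abelian type, or that $\Delta=0$ and $r(y)=2$. Then every subvariety $V\ni y$ of dimension $d\geq1$ satisfies
\[
\mult_yV\leq e(\fq;V)\leq(2\cdot4^{n-1})^d\,(P^d\cdot V).
\]
In particular, the multiplicity of $Y$ at $y$ and the local degree $e(\fq;Y)$ of $g$ are at most $(2\cdot4^{n-1})^nP^n$.
\end{icorollary}

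Uniform lower bounds for Seshadri constants of canonical bundles on smooth surfaces were found by Bauer and Szemberg \cite{BS}. On abelian varieties, the principle that abelian subvarieties account for small Seshadri constants goes back to Nakamaye \cite{Na}; see also \cite{Oh}. Di Cerbo and Lombardi \cite{DL} make Seshadri constants large on varieties of maximal Albanese dimension by passing to \'etale covers, whereas here the variety stays fixed.

The proof of Theorem~\ref{thm:C} cuts down log canonical centers as in \cite{AS}, and controls them by subadjunction \cite{Ka,Am} as in \cite{HM,Ta}. Those arguments produce divisors by counting sections, which does not work here because the colength of $\fq$ is unbounded. We use Jacobians of linear functions on $A$ instead. The main point is that singularities of a center, and ramification of $g$ on it, force the resulting divisors to vanish along a definite fraction of $\fq$.

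\section{Preliminaries}

\subsection{Notation}

Until the end of \S\ref{sub:induction}, the data $Y,\Delta,P,g,y,\fq$ are as in Theorem~\ref{thm:C}. Pullbacks of divisors are often written as restrictions. For a $\QQ$-Cartier divisor $D$, we write $A_D(v)$ for the log discrepancy of a divisorial valuation $v$ with respect to $(Y,\Delta+D)$.

Let $V\ni y$ be a subvariety of dimension $d\geq1$. Since $y$ is isolated in its fiber, $g|_V$ is generically finite onto its image. We denote by $V^\nu$ the normalization of $V$ and by $V_1$ the normalized blowup of $\fq\sO_V$, and write
\[
\fq\sO_{V_1}=\sO_{V_1}(-E_1),\qquad E_1=\sum_F e_FF.
\]
The prime divisors $F$ are the \emph{Rees divisors} of $V$, and $e(\fq;V)=-(-E_1)^d$.

Let $G$ be an effective $\QQ$-Cartier divisor, defined near $y$ and not containing $V$. We say that $G$ has \emph{order $\geq t$ on $V$} if $G|_{V_1}\geq tE_1$. In that case,
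\begin{equation}\label{eq:branch}
\ord_p(G)\geq t\cdot\ord_p(\fq)
\end{equation}
for every branch $p$ at $y$ of a curve in $V$ that is not contained in $\Supp G$. To see this, restrict the effective divisor $G|_{V_1}-tE_1$ to a curve in $V_1$ that dominates the given one.

\subsection{Results from the literature}

Besides the Kawamata--Viehweg vanishing theorem, we need three standard tools. The first is Koll\'ar's injectivity theorem, in the form given in \cite[Theorem~6.1]{Fu}.

\begin{theorem}\label{thm:inj}
Let $S$ be a smooth projective variety, and let $N\simq K_S+\Sigma+\Lambda$ be a Cartier divisor. Assume that $\Sigma$ has simple normal crossing support and coefficients in $[0,1)$, and that $\Lambda$ is semiample. Let $H$ be an effective Cartier divisor such that $\Lambda-\theta H$ is $\QQ$-linearly equivalent to an effective divisor for some rational $\theta>0$. Then $H^i(S,N)\to H^i(S,N+H)$ is injective for all $i$.
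\end{theorem}

The second is the canonical bundle formula \cite[Theorem~2]{Ka}, \cite[Theorem~0.2]{Am}.

\begin{theorem}\label{thm:cbf}
Let $f\colon S\to U$ be a surjective morphism with connected fibers from a smooth projective variety to a normal projective variety. Let $B$ be a $\QQ$-divisor with simple normal crossing support such that $K_S+B\simq f^*L$ for a $\QQ$-Cartier divisor $L$. Assume that the components of $B$ dominating $U$ have coefficients $<1$, and that $f_*\sO_S(\lceil -B\rceil)$ has rank one. Then on every sufficiently high resolution $U'$ of $U$, the divisor
\[
L|_{U'}-K_{U'}-\sum_F\bigl(1-a(F)\bigr)F
\]
is nef. Here $F$ runs over the prime divisors of $U'$, and $a(F)$ is the log canonical threshold of the pullback of $F$ over its generic point, computed on a crepant model of $(S,B)$ that maps to $U'$.
\end{theorem}

The third is tie-breaking; see \cite[\S8.7]{Ko}. We use it at the generic point $\eta$ of a curve $W\subseteq Y$.

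\begin{lemma}\label{lem:tie}
Let $D_1\simq c_1P$ be effective, with $(Y,\Delta+D_1)$ lc but not klt at $\eta$, and let $V'$ be the minimal lc center containing $W$. For every $\epsilon\in(0,1)$ there is a divisor $D'\geq(1-\epsilon)D_1$, with $D'\simq c'P$ and $c'\leq c_1+\epsilon$, that has the following property. The pair $(Y,\Delta+D')$ is lc at $\eta$, it has exactly one lc place whose center contains $W$, and this center is $V'$.
\end{lemma}

\subsection{Constructing divisors}

\begin{lemma}\label{lem:move}
If a smooth projective variety $U$ carries infinitely many algebraically equivalent effective divisors, then every point of $U$ lies on an effective divisor in the same numerical class.
\end{lemma}

\begin{proof}
The effective divisors in this class are parametrized by a projective scheme, so their union is closed. It cannot be a proper subset, because a proper closed subset supports only finitely many effective divisors of a given degree.
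\end{proof}

The next lemma rests on a result of Ein and Lazarsfeld; see \cite{CH}.

\begin{lemma}\label{lem:para}
Let $U$ be a smooth projective variety of maximal Albanese dimension that is not birational to an abelian variety. Then every point of $U$ lies on an effective divisor numerically equivalent to $K_U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:move}, it suffices to show that $H^0(U,\omega_U\otimes\alpha)\neq0$ for infinitely many $\alpha\in\Pic^0(U)$. Suppose not. By the Chen--Jiang decomposition \cite[Theorem~1.1]{CJ}, the pushforward of $\omega_U$ to the Albanese variety is then a sum of torsion line bundles. So the Albanese map is surjective, and the finite part of its Stein factorization has numerically trivial discriminant. This finite part is therefore \'etale, and $U$ is birational to an abelian variety.
\end{proof}

We also need to transfer divisors from a resolution of a subvariety to $Y$.

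\begin{lemma}\label{lem:extend}
Let $V\subseteq Y$ be a subvariety of positive dimension, with a resolution $\widetilde V$. Let $\kappa>0$ be rational, and let $Z$ be a $\QQ$-divisor on $\widetilde V$ such that $\kappa P|_{\widetilde V}-Z$ is nef and the pushforward of $Z$ to $V^\nu$ is effective. Then for every rational $\epsilon>0$ there is an effective divisor $G\simq(\kappa+\epsilon)P$ on $Y$, not containing $V$, with $G|_{\widetilde V}\geq Z$.

Moreover, without changing $G|_V$, we can take $G=H/q$, where $q$ is arbitrarily large and $H$ is general in a linear system that has no base points outside $V$.
\end{lemma}

\begin{proof}
The divisor $(\kappa+\epsilon/2)P|_{\widetilde V}-Z$ is nef and big, hence $\QQ$-linearly equivalent to an effective divisor $Z'$. Now $Z+Z'$ is $\QQ$-linearly equivalent to a pullback from $V^\nu$. It is therefore the pullback of its own pushforward, which is effective. For $l$ sufficiently large and divisible, $l(Z+Z')$ thus comes from a section of $l(\kappa+\epsilon/2)P$ on $V^\nu$.

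Multiply this section by a nonzero section of $l(\epsilon/2)P$ that lies in the conductor of $V^\nu\to V$. The product $\sigma$ is a section on $V$. By Serre's theorems, for $l'\gg0$ the power $\sigma^{l'}$ extends to $Y$, and its extensions have no common zero outside $V$. Take for $H$ the divisor of a general extension, and put $q=ll'$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Strategy of the proof}

Fix an irreducible curve $W\ni y$, with generic point $\eta$. By \eqref{eq:branch}, we can bound $P\cdot W$ from below if we find a subvariety $V\supseteq W$ and a divisor $G$, proportional to $P$, that has large order on $V$ and does not contain $W$. We look for $V$ among log canonical centers, starting with $V=Y$.
\begin{enumerate}
\item We attach to each center a number $s$, its \emph{excess}. We show that $s\geq\frac12$ unless $V$ is smooth at $y$ and $e(\fq;V)=1$.
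\item Using one-forms on $A$, we construct a divisor $G$ of order $\geq s$ on $V$. If $s<\frac12$, we get order $\geq\frac12$ from Lemma~\ref{lem:para} instead, unless $V$ is of abelian type.
\item If $G$ contains $W$, then adding a multiple $\lambda G$ creates a smaller center. We have no bound for $\lambda$, but we show that the excess of the new center grows in proportion to it. Each step therefore loses only a constant factor.
\end{enumerate}

\subsection{Centers and their excess}\label{sub:centers}

\begin{definition}
A \emph{center} is a triple $(V,D,\kappa)$, where $V\supseteq W$ is a subvariety and $D\simq(\kappa-1)P$ is effective. We require that $(Y,\Delta+D)$ be lc at $\eta$ and have exactly one lc place whose image in $Y$ contains $W$, and that this image be $V$. We also allow the \emph{trivial center} $(Y,0,1)$.
\end{definition}

Given a nontrivial center of dimension $d$, choose a log resolution $\pi\colon Y'\to Y$ of $\Delta+D$ and $\fq$, and write
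\[
K_{Y'}+S+B=\pi^*(P+D),\qquad \fq\sO_{Y'}=\sO_{Y'}(-E).
\]
Here $S$ is the distinguished lc place, and $S$, $B$ and $E$ together have simple normal crossing support. Put $B_S=B|_S$. For the trivial center, we write $K_{Y'}+B=\pi^*P$ and put $S=Y'$ and $B_S=B$. In both cases the morphism $f\colon S\to V$ factors through $V_1$, and
\[
K_S+B_S\simq\kappa f^*P.
\]
The components of $B_S$ that dominate $V$ have coefficients $<1$. Let $a(F)$ be the thresholds defined by $(S,B_S)$, as in Theorem~\ref{thm:cbf}. They do not depend on $\pi$.

\begin{lemma}\label{lem:subadj}
On every sufficiently high resolution $\widetilde V$ of $V$, the divisor $B_{\widetilde V}=\sum(1-a(F))F$ has effective pushforward to $V^\nu$, and $\kappa P|_{\widetilde V}-K_{\widetilde V}-B_{\widetilde V}$ is nef.
\end{lemma}

\begin{proof}
This is the usual subadjunction argument, and it is clear for the trivial center. Otherwise, we have $\lceil-B\rceil-S=K_{Y'}+\{B\}-\pi^*(P+D)$. By relative vanishing, the ideal $\pi_*\sO_{Y'}(\lceil-B\rceil)\subseteq\sO_Y$ surjects onto $f_*\sO_S(\lceil-B_S\rceil)$. Hence
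\[
f_*\sO_S(\lceil-B_S\rceil)\subseteq\sO_V
\]
inside the function field of $S$. Since $\lceil-B_S\rceil$ is effective over the generic point of $V$, the morphism $S\to V^\nu$ has connected fibers, and Theorem~\ref{thm:cbf} applies. If $a(F)>1$ for a prime divisor $F\subseteq V^\nu$, then $\lceil-B_S\rceil$ dominates the pullback of $F$ over the generic point of $F$. The sheaf above would then contain a function with a pole along $F$, which is impossible.
\end{proof}

Let $F$ be a Rees divisor of $V$, and let $Q\subseteq S$ be a prime divisor that dominates $F$. Then $Q$ is a component of $S\cap T$ for a unique component $T$ of $E$. Let $b_Q$ be the coefficient of $Q$ in $B_S$, and let $m_Q$ be its multiplicity in the pullback of $F$. We have $1-b_Q=A_D(\ord_T)$ and $m_Qe_F=\ord_T(\fq)$. Because of the normal crossings,
\begin{equation}\label{eq:aF}
\frac{a(F)}{e_F}=\min_Q\frac{1-b_Q}{m_Qe_F}=\min_Q\frac{A_D(\ord_T)}{\ord_T(\fq)}.
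\end{equation}

\begin{definition}
The \emph{excess} of the center is
\[
s=d-\max_F\frac{a(F)}{e_F},
\]
where $F$ runs over the Rees divisors of $V$.
\end{definition}

\subsection{Extending functions from a general curve}

We keep the notation of \S\ref{sub:centers}. Choose an ample Cartier divisor $L$ on $Y$ such that $\sO_Y(L)\otimes\fq$ is globally generated, $L-P-D$ is ample, and $L|_{V_1}-E_1$ is ample. General sections of $\sO_Y(L)\otimes\fq$ define divisors $H_1,\dots,H_{d-1}\in|\pi^*L-E|$.

The same sections cut out a smooth irreducible curve $\Gamma\subseteq V_1$; if $d=1$, then $\Gamma=V_1$. This curve meets every Rees divisor, transversally and at general points, and $E_1\cdot\Gamma=e(\fq;V)$.

\begin{proposition}\label{prop:curve}
Let $j$ be rational, with $d-1<j<d$. Let $\varphi\neq0$ be a rational function on $\Gamma$ such that
\[
\ord_p\varphi>je_F-a(F)
\]
for every Rees divisor $F$ and every $p\in\Gamma\cap F$. Then $\varphi$ is the pullback of a function $h\in\sO_{Y,y}$ that satisfies
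\begin{equation}\label{eq:h}
v(h)+A_D(v)\geq j\cdot v(\fq)
\end{equation}
for every divisorial valuation $v$ with center $y$.
\end{proposition}

\begin{proof}
Put $N_0=\lceil-B-jE\rceil$ and $S_i=S\cap H_1\cap\dots\cap H_i$. We first show that
\begin{equation}\label{eq:surj}
\pi_*\sO_{Y'}(N_0)\longrightarrow\pi_*\sO_{S_{d-1}}(N_0)
\end{equation}
is surjective. By Serre's theorem, it is enough to prove that $H^0(Y',N)\to H^0(S_{d-1},N)$ is surjective for $N=N_0+l\pi^*L$ and all $l\geq d+1$. Write $H=\pi^*L-E$, and set
\[
\Sigma=\{B+jE\},\qquad \Lambda=jH+\pi^*\bigl((l-j)L-P-D\bigr).
\]
For a nontrivial center, $N-S\simq K_{Y'}+\Sigma+\Lambda$ with $\Lambda$ nef and big. So $H^0(Y',N)\to H^0(S,N)$ is surjective. For any center and any $1\leq i\leq d-1$, adjunction gives
\[
(N-H_i)|_{S_{i-1}}\simq K_{S_{i-1}}+\Sigma|_{S_{i-1}}+(\Lambda-iH)|_{S_{i-1}}.
\]
Here $\Lambda-iH$ is the sum of $(j-i)H$ and the pullback of an ample divisor, and $j-i>0$. By Theorem~\ref{thm:inj}, the map $H^1(S_{i-1},N-H_i)\to H^1(S_{i-1},N)$ is injective. Hence $H^0(S_{i-1},N)\to H^0(S_i,N)$ is surjective. This proves that \eqref{eq:surj} is surjective.

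The variety $S_{d-1}$ is the preimage of $\Gamma$ in $S$. We claim that $\varphi$ defines a germ at $y$ of the right-hand side of \eqref{eq:surj}. Along prime divisors of $S_{d-1}$ that dominate $\Gamma$, the coefficient of $N_0$ is nonnegative. Since $\Gamma$ is general, a prime divisor that maps to a point $p\in\Gamma\cap F$ is a component of $Q\cap S_{d-1}$ for some $Q$ dominating $F$. Along it, we need
\[
m_Q\ord_p\varphi+\lceil-b_Q-jm_Qe_F\rceil\geq0.
\]
This is equivalent to $\ord_p\varphi>je_F-(1-b_Q)/m_Q$, which holds by \eqref{eq:aF}.

Thus $\varphi$ lifts to a germ $h$ of $\pi_*\sO_{Y'}(N_0)$. The positive part of $N_0$ is $\pi$-exceptional, so $h\in\sO_{Y,y}$. Near $\pi^{-1}(y)$, we have $B+jE-\divi h\leq\Sigma$. The pair $(Y',\Sigma)$ is lc, and so is $(Y',S+\Sigma)$ for a nontrivial center. This gives \eqref{eq:h}.
\end{proof}

As a first consequence, the excess has a gap.

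\begin{proposition}\label{prop:gap}
If $s<\frac12$, then $V$ is smooth at $y$, its only Rees divisor $F$ is the exceptional divisor of the blowup of $y$, and $e_F=1$. In all cases, $s\geq0$.
\end{proposition}

\begin{proof}
Suppose that $a(F)>(d-\frac12)e_F$, and pick $p\in\Gamma\cap F$. Apply Proposition~\ref{prop:curve} with $j=d-\frac12$ to a function that equals $1$ at $p$ and vanishes to high order at all other points of $\Gamma$ over $y$. It comes from $\sO_{Y,y}$, so it takes the same value at all points over $y$. Hence $p$ is the only such point. It follows that $F$ is the only Rees divisor and that $e(\fq;V)=e_F$.

A function with a simple pole at $p$ does not come from $\sO_{Y,y}$. Therefore $-1\leq je_F-a(F)$ for all rational $j\in(d-1,d)$, and so
\[
(d-\tfrac12)e_F<a(F)\leq(d-1)e_F+1.
\]
This forces $e_F=1$ and $a(F)\leq d$, whence $s\geq0$. Finally, $\mult_yV\leq e(\fq;V)=1$. So $V$ is smooth at $y$, and by Rees's theorem $\fq\sO_V$ is a reduction of the maximal ideal.
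\end{proof}

\subsection{Jacobians}\label{sub:jac}

Fix a rational number $\tau\in(0,\frac12]$ with the following property.
\begin{itemize}
\item[$(*)$] Every subvariety $V\ni y$ of abelian type that is smooth at $y$ has a resolution $U$, isomorphic to $V$ near $y$, that carries an effective $\QQ$-divisor $\Theta\equiv P|_U$ with $\mult_y\Theta\geq\tau$.
\end{itemize}
For a center $(V,D,\kappa)$ of excess $s$, define
\[
t=\begin{cases}
\kappa\tau&\text{if $s<\frac12$, $\kappa\tau<\frac12$, and $V$ is of abelian type,}\\
\max\{s,\frac12\}&\text{otherwise.}
\end{cases}
\]
Since $s\geq0$, we always have $t\leq s+\frac12$.

\begin{proposition}\label{prop:jac}
For every rational $\epsilon>0$, there is an effective divisor $G\simq(\kappa+\epsilon)P$ that does not contain $V$ and has order $\geq t$ on $V$. It can be taken of the form described at the end of Lemma~\ref{lem:extend}.
\end{proposition}

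\begin{proof}
Let $\widetilde V$ be a sufficiently high resolution that dominates $V_1$. It suffices to find a divisor $Z$ as in Lemma~\ref{lem:extend} whose coefficient along each Rees divisor $F$ is at least $te_F$. By Lemma~\ref{lem:subadj}, the divisor $Z=R+B_{\widetilde V}$ satisfies the hypotheses of Lemma~\ref{lem:extend} whenever $R$ is effective and $R\equiv K_{\widetilde V}$.

Suppose first that $s\geq\frac12$. Let $z_1,\dots,z_d$ be general linear functions on the universal cover of $A$, vanishing at a point over $g(y)$. Since $g|_V$ is generically finite, $dz_1\wedge\dots\wedge dz_d$ pulls back to a nonzero canonical form on $\widetilde V$. Let $R$ be its divisor. Each $z_i$ vanishes to order at least $e_F$ along $F$, so the coefficient of $F$ in $R$ is at least $de_F-1$. Its coefficient in $Z$ is therefore at least
\[
de_F-a(F)\geq se_F.
\]

Suppose now that $s<\frac12$, so that Proposition~\ref{prop:gap} applies. Assume that $V$ is not of abelian type, and take a resolution $U$ of $V$ that is an isomorphism near $y$. By Lemma~\ref{lem:para}, there is an effective divisor $R_0\equiv K_U$ through $y$. We may assume that $\widetilde V$ dominates $U$. For $R=R_0|_{\widetilde V}+K_{\widetilde V/U}$, the coefficient of $F$ in $Z$ is at least $d+1-a(F)\geq1$.

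Finally, if $s<\frac12$ and $V$ is of abelian type, take $Z=\kappa\Theta|_{\widetilde V}$ with $\Theta$ as in $(*)$. The coefficient of $F$ is then at least $\kappa\tau\geq t$.
\end{proof}

\subsection{Cutting down a center}

\begin{proposition}\label{prop:cut}
Let $(V,D,\kappa)$ be a center of dimension $d$, with invariants $s$ and $t$. Let $\epsilon$ and $G$ be as in Proposition~\ref{prop:jac}, and suppose that $W\subseteq\Supp G$. Then there are a number $\lambda>0$ and a center $(V',D',\kappa')$, of dimension $d'<d$ and excess $s'$, such that
\[
\kappa'\leq(1+\lambda)(\kappa+\epsilon)\qquad\text{and}\qquad s'\geq s+\lambda t-(d-d')-\epsilon.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the new center.} Let $\lambda$ be the log canonical threshold of $G$ at $\eta$ with respect to $(Y,\Delta+D)$. It is positive because $G$ does not contain $V$. We claim that $G$ can be chosen so that the minimal lc center $V'\supseteq W$ of $(Y,\Delta+D+\lambda G)$ is a proper subvariety of $V$.

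This is clear for the trivial center. Otherwise, $(S,B_S+\lambda f^*G)$ is sub-lc over $\eta$. Some component of $f^*G$ has image containing $W$, so $\lambda$ has an upper bound that depends only on $G|_V$. Take $G=H/q$ with $q$ larger than this bound. By Bertini's theorem, $(Y,\Delta+D+\lambda G)$ is then klt away from $V$ in a neighborhood of $\eta$. Since $\lambda$ is the threshold, some lc center containing $W$ lies in $\Supp G$, hence in $V\cap\Supp G$. This proves the claim.

Apply Lemma~\ref{lem:tie} to $D_1=D+\lambda G$, with a small number $\epsilon'\leq\epsilon$ to be specified below. We obtain a center $(V',D',\kappa')$ with $D'\geq(1-\epsilon')D_1$ and
\[
\kappa'\leq\kappa+\lambda(\kappa+\epsilon)+\epsilon'\leq(1+\lambda)(\kappa+\epsilon).
\]

\emph{Step 2: test valuations.} Choose the resolution $\pi$ for the old center so that it also resolves $G$. For each Rees divisor $F$ of $V$, pick $Q$ and $T$ that achieve the minimum in \eqref{eq:aF}, and write $v_F=\ord_T$. Then $A_D(v_F)\leq(d-s)v_F(\fq)$. By the normal crossings, $v_F(G)$ is the coefficient of $Q$ in $f^*G$, so $v_F(G)\geq t\,v_F(\fq)$. These finitely many valuations do not depend on $\epsilon'$. For $\epsilon'$ small enough, we therefore have
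\begin{equation}\label{eq:sigma}
A_{D'}(v_F)\leq\sigma\cdot v_F(\fq)\quad\text{for all $F$},\qquad\text{where }\sigma=d-s-\lambda t+\epsilon.
\end{equation}
Moreover, if $h\in\sO_{Y,y}$ does not vanish identically on $V$, then
\begin{equation}\label{eq:test}
\frac{\ord_F(h|_V)}{e_F}=\frac{\ord_Q(h|_S)}{v_F(\fq)}\geq\frac{v_F(h)}{v_F(\fq)}.
\end{equation}

\emph{Step 3: the new excess.} Let $F'$ be a Rees divisor of $V'$. Write $e=e_{F'}$, and let $a=a(F')$ be its threshold for the new center. Let $\Gamma'$ be the general curve for the new center, and pick $p\in\Gamma'\cap F'$. For rational $j\in(d'-1,d')$, choose a rational function $\varphi$ on $\Gamma'$ with
\[
\ord_p\varphi=\lfloor je-a\rfloor+1
\]
that vanishes to high order at the other points over $y$. Proposition~\ref{prop:curve}, applied to the new center, extends $\varphi$ to a function $h\in\sO_{Y,y}$. By \eqref{eq:h} and \eqref{eq:sigma}, we have $v_F(h)\geq(j-\sigma)v_F(\fq)$ for every Rees divisor $F$ of $V$. By \eqref{eq:test}, the divisor of $h$ has order $\geq j-\sigma$ on $V$.

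The image of $\Gamma'$ is a curve in $V$, so \eqref{eq:branch} yields
\[
\lfloor je-a\rfloor+1\geq(j-\sigma)e,\qquad\text{that is,}\qquad a\leq\sigma e+1-\{je-a\}.
\]
As $j$ varies, $je-a$ runs through the rational points of an open interval of length $e\geq1$. Its fractional part therefore comes arbitrarily close to $1$, and we conclude that $a\leq\sigma e$. This holds for every $F'$, so $s'\geq d'-\sigma$, as required.
\end{proof}

\subsection{The induction}\label{sub:induction}

\begin{theorem}\label{thm:tau}
If $\tau\in(0,\frac12]$ is rational and satisfies $(*)$, then $\sesh(P;\fq)\geq4^{1-n}\tau$.
\end{theorem}

\begin{proof}
We show by induction on $d$ that every center $(V,D,\kappa)$ of dimension $d$ gives the estimate
\begin{equation}\label{eq:ind}
\frac{P\cdot W}{e(\fq;W)}\geq4^{1-d}\min\Bigl\{\frac t\kappa,\tau\Bigr\}.
\end{equation}
The trivial center has $\kappa=1$ and $t\geq\tau$, so this implies the theorem.

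Take $\epsilon$ and $G$ as in Proposition~\ref{prop:jac}. Suppose first that $W\not\subseteq\Supp G$, which is automatic when $d=1$. Summing \eqref{eq:branch} over the branches of $W$ at $y$ gives
\[
(\kappa+\epsilon)\,P\cdot W\geq t\cdot e(\fq;W).
\]

Otherwise, let $(V',D',\kappa')$ be the center from Proposition~\ref{prop:cut}, with invariants $s'$ and $t'$, and put $c=d-d'\geq1$. Either $t'/\kappa'=\tau$, or $t'=\max\{s',\frac12\}$. In the second case,
\[
(1+\lambda)t\leq s+\tfrac12+\lambda t\leq s'+c+\tfrac12+\epsilon\leq(2c+2+2\epsilon)\,t'\leq4^c(1+\epsilon)\,t'.
\]
Since $\kappa'\leq(1+\lambda)(\kappa+\epsilon)$, the factor $1+\lambda$ cancels, and
\[
\frac{t'}{\kappa'}\geq\frac{t}{4^c(1+\epsilon)(\kappa+\epsilon)}.
\]
Now apply the induction hypothesis to $V'$. In every case, we have shown that
\[
\frac{P\cdot W}{e(\fq;W)}\geq4^{1-d}\min\Bigl\{\frac{t}{(1+\epsilon)(\kappa+\epsilon)},\tau\Bigr\}.
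\]
Letting $\epsilon\to0$ proves \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} and Corollary~\ref{cor:D}]
For every subvariety $V\ni y$ of dimension $d\geq1$, the divisor $P|_{V_1}-\sesh(P;\fq)E_1$ is nef. Taking its top self-intersection gives
\begin{equation}\label{eq:vol}
P^d\cdot V\geq\sesh(P;\fq)^d\,e(\fq;V).
\end{equation}
This proves the upper bound in (1). If $V$ is smooth at $y$ and $\tau<(P^d\cdot V)^{1/d}$, then counting sections produces a divisor as in $(*)$. Thus every rational number $\tau$ with $0<\tau<\min\{\frac12,\delta(y)\}$ satisfies $(*)$, and Theorem~\ref{thm:tau} gives the lower bound in (1).

For (2), we check $(*)$ with $\tau=1/r(y)$. Let $V\ni y$ be of abelian type and smooth at $y$, and let $U$ be a resolution of $V$ that is an isomorphism near $y$. Choose an integer $r$ with $2\leq r\leq r(y)$ such that $\mathcal F=\sO_Y(rK_Y)$ is invertible at the generic point of $V$. Since $Y$ is klt and $(r-1)K_Y$ is ample, Kawamata--Viehweg vanishing gives $R^ig_*\mathcal F=0$ and $H^i(A,g_*\mathcal F\otimes\alpha)=0$ for all $i>0$ and $\alpha\in\Pic^0(A)$. Hence $g_*\mathcal F$ is continuously globally generated \cite[Proposition~2.13]{PP}.

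By Stein factorization, $g^*g_*\mathcal F\to\mathcal F$ is surjective near $y$. So for a Zariski-dense set of $\alpha$, the sheaf $\mathcal F\otimes g^*\alpha$ has a section whose divisor $D_\alpha$ does not contain $V$. Any two of the $D_\alpha$ differ by a Cartier divisor. Therefore
\[
D_\alpha|_U=Z_\alpha+\Phi,
\]
where the fractional part $\Phi$ is independent of $\alpha$ and the $Z_\alpha$ are algebraically equivalent effective divisors. There are infinitely many of them, because $\Pic^0(A)\to\Pic^0(U)$ is not constant. By Lemma~\ref{lem:move}, some effective divisor $Z\equiv Z_\alpha$ passes through $y$. Then $\Theta=(Z+\Phi)/r$ satisfies $(*)$, which proves (2).

Corollary~\ref{cor:D} follows from Theorem~\ref{thm:C} and \eqref{eq:vol}.
\end{proof}

\section{Applications}

\subsection{Jets of reflexive sheaves}

The usual passage from Seshadri constants to jets also works for Weil divisors at singular points. The reason is that the exponent in Skoda's theorem depends only on the dimension.

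\begin{proposition}\label{prop:jets}
Let $(Y,\Delta)$ be a projective klt pair of dimension $n$, with $P=K_Y+\Delta$ ample. Let $\fq_1,\dots,\fq_\ell$ be ideals that are primary to distinct points, and let $k\geq0$. Let $M$ be a $\QQ$-Cartier Weil divisor such that $M-\mu P$ is nef for some
\[
\mu>1+(n+k)\sum_{i=1}^{\ell}\frac1{\sesh(P;\fq_i)}.
\]
Then $H^0(Y,\sO_Y(M))\to\bigoplus_i\sO_Y(M)/\fq_i^{k+1}\sO_Y(M)$ is surjective.
\end{proposition}

\begin{proof}
Let $\fq=\fq_1\cdots\fq_\ell$, and let $\pi\colon Y'\to Y$ be a log resolution with $\fq\sO_{Y'}=\sO_{Y'}(-E)$ and $K_{Y'}+B=\pi^*P$. For integers $j\geq0$, put
\[
N_j=\lceil\pi^*M-B\rceil-jE=K_{Y'}+\lceil\pi^*(M-P)\rceil-jE,\qquad\mathcal J_j=\pi_*\sO_{Y'}(N_j).
\]
The coefficients of $B$ are $<1$, so $N_0\geq\lfloor\pi^*M\rfloor$ and $\pi_*N_0=M$. Hence $\mathcal J_0=\sO_Y(M)$. Since $-E$ is $\pi$-nef, all the sheaves $\sO_{Y'}(N_j)$ have vanishing higher direct images.

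Near each of the given points, $\fq$ has a reduction with $n$ generators, and these generate $\sO_{Y'}(-E)$. For $j\geq n$, their Koszul complex is a resolution of $\sO_{Y'}(N_j)$ by direct sums of the sheaves $\sO_{Y'}(N_{j-1}),\dots,\sO_{Y'}(N_{j-n})$. It stays exact under $\pi_*$, and so $\mathcal J_j\subseteq\fq\mathcal J_{j-1}$; compare \cite[\S9.6]{La}. Consequently,
\[
\mathcal J_{n+k}\subseteq\fq^{k+1}\sO_Y(M).
\]
Finally, $\pi^*(M-P)-(n+k)E$ is nef and big by the choice of $\mu$, so $H^1(Y,\mathcal J_{n+k})=0$. Since $\sO_Y(M)/\mathcal J_{n+k}$ has finite support, the assertion follows.
\end{proof}

\subsection{Effective generation for pluricanonical sheaves}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first reduce to the case where $K_Y$ is ample. The canonical model $Y_c$ of $Y$ exists by \cite{BCHM}, and it maps to $A$ because its singularities are rational. Both $Y$ and $Y_c$ have birational morphisms to the normalization $Z$ of $g(Y)$ in $\mathbf C(Y)$.

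By Zariski's main theorem, $Y\to Z$ is an isomorphism over a neighborhood $Z^\circ$ of the image of $y$. So $Z^\circ$ has canonical singularities. Since $K_{Y_c}$ is relatively ample, the negativity lemma shows that $Y_c\to Z$ is also an isomorphism over $Z^\circ$. Passing from $Y$ to $Y_c$ therefore changes neither the neighborhood of $y$ nor the number $r(y)$. It does not change the spaces $H^0(\omega^{[m]}\otimes\alpha)$ either, because both varieties have canonical singularities.

So assume that $K_Y$ is ample. Theorem~\ref{thm:C} gives $\sesh(K_Y;\fq)\geq4^{1-n}/r(y)$. Since $\fq\subseteq\fm_y$, we conclude by applying Proposition~\ref{prop:jets} with $M=mK_Y+\alpha$ and $\mu=m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
If $r(y)>2$, then $y$ lies on a subvariety $V$ of abelian type inside the non-Gorenstein locus. In particular, $y$ is not an isolated point of this locus. Canonical singularities are Gorenstein in codimension two \cite{Re}, so $\dim V\leq n-3$. Moreover, $g|_V$ is generically finite, so $g(V)$ is a translate of an abelian subvariety of the same dimension. Thus $r(y)=2$ in each of the stated cases, and Theorem~\ref{thm:A} applies with $k=0$.
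\end{proof}

Since we control the whole scheme-theoretic fiber, we also obtain generation of pushforwards without passing to an isogeny. The bound involves the number of distinct points in the fiber rather than its length.

\begin{corollary}
Let $f\colon X\to A$ be a morphism from a smooth projective variety of general type and dimension $n$ to an abelian variety. Suppose that the fiber of the canonical model of $X$ over $a\in A$ consists of finitely many points $y_1,\dots,y_\ell$. Then $f_*\omega_X^{\otimes m}$ is globally generated at $a$ for every
\[
m\geq4^{n-1}n\sum_{i=1}^\ell r(y_i)+2.
\]
\end{corollary}

\begin{proof}
Let $g\colon Y\to A$ be the canonical model. Then $f_*\omega_X^{\otimes m}=g_*\omega_Y^{[m]}$, and $g$ is finite over a neighborhood of $a$. So the fiber of this sheaf at $a$ is $\bigoplus_i\omega_Y^{[m]}/\fq_i\omega_Y^{[m]}$. Now apply Theorem~\ref{thm:C} and Proposition~\ref{prop:jets}.
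\end{proof}

\subsection{Examples and a remaining question}\label{sub:examples}

\begin{example}\label{ex:index}
The hypotheses of Corollary~\ref{cor:B} put no restriction on the singularity at $y$. Let $Y_0$ be any projective $n$-fold with canonical singularities, let $y_0\in Y_0$, and let $A$ be a simple abelian variety of dimension $q\geq n$. Let $Y\subseteq Y_0\times A$ be the intersection of $q$ general, sufficiently ample divisors through $y=(y_0,0)$. Then $Y$ has canonical singularities, $K_Y$ is ample, and $Y\to Y_0$ is \'etale at $y$. Moreover, $y$ is isolated in its fiber over $A$.

For instance, $y$ can be a terminal threefold point of type $\frac1N(1,-1,b)$, which has index $N$. Corollary~\ref{cor:B} shows that $\omega_Y^{[m]}$ is generated at $y$ for all $m\geq98$, whatever $N$ may be.
\end{example}

\begin{example}
Subvarieties of abelian type cannot be ignored in Theorem~\ref{thm:C}. Take $Y=A$ and $\Delta=\frac1N\Theta$, where $\Theta$ is a fixed smooth ample divisor and $N\geq2$. Then the Seshadri constant of $K_Y+\Delta$ tends to zero as $N\to\infty$.

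The linear dependence on the volume in Corollary~\ref{cor:D} is also optimal. A cyclic cover of degree $N$ of an elliptic curve, totally ramified over two points and \'etale elsewhere, has local degree $N$ and volume $2N-2$. Products of such curves give examples in every dimension.
\end{example}

By Theorem~\ref{thm:C} and Proposition~\ref{prop:jets}, the remaining case of Chen's question would follow from a lower bound for $K_Y^{\dim V}\cdot V$ that depends only on $n$. Here $Y$ is a canonical model, and $V$ is a subvariety of abelian type that lies in the non-Gorenstein locus but not in $\mathrm{Exc}(g)$. We do not know whether such a bound exists.

\end{document}
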